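\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\title{Momentum-space proof of a Non-Renormalization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One topological direction of spacetime contributes to the Feynman integral of a
graph $\Gamma$ a differential form $\alpha_\Gamma$ in the Schwinger parameters
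$a_e$. We give a short proof of the theorem that
$\alpha_\Gamma\wedge\alpha_\Gamma=0$ unless $\Gamma$ is a tree. A Fourier transform
turns $\alpha_\Gamma$ into an integral, over conserved edge momenta $k$, of a
product of 1-forms. The 1-forms belonging to two such momenta $k,l$ are linearly
dependent, since both families span $\sum_e k_el_e\,\dd a_e$. Hence the integrand of
$\alpha_\Gamma\wedge\alpha_\Gamma$ is zero at every point, and the integral never
has to be evaluated.
\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's formality theorem \cite{Kontsevich} rests on the vanishing of certain
Feynman integrals of a two-dimensional topological field theory. Gaiotto, Kulp and
Wu \cite{GKW}, building on \cite{BGKWY}, placed this phenomenon in the wider class of
holomorphic-topological theories on $\R^T\times\mathbb C^H$. In Schwinger
parameters, the integrand of a graph $\Gamma$ splits into one factor for each
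direction of spacetime, and all $T$ topological directions give the same factor
$\alpha_\Gamma$. The absence of loop corrections for $T\geq2$ therefore follows from
the identity
\begin{equation}\label{eq:main}
  \alpha_\Gamma\wedge\alpha_\Gamma=0\qquad\text{whenever $\Gamma$ is not a tree,}
\end{equation}
which was conjectured in \cite{GKW}.

In this note we derive \eqref{eq:main} (Theorem~\ref{thm:main}) from Fourier
inversion and the fact that linearly dependent 1-forms have zero wedge product.

\subsection{Earlier proofs}

We know of three proofs of \eqref{eq:main}. Wang and Williams
\cite[Lemma~3.24]{WW} merge the two topological directions into a complex plane and
analyse the monomials of the resulting position-space integral. Balduf and Gaiotto
\cite{BG} evaluate $\alpha_\Gamma$ as a signed sum over spanning trees of products of
Dodgson polynomials, and cancel the terms of its square in pairs. Balduf and Hu
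\cite{BH} start from that formula and identify $\alpha_\Gamma$ with the Pfaffian form
of the cycle Laplacian, whose square vanishes by a result of Brown, Hu and Panzer
\cite[Lemma~2.2]{BHP}.

The last of these is the closest to our argument, because it also works with the
cycle space of $\Gamma$. The passage from positions to loop momenta is itself a
textbook operation, see for instance \cite[Appendix~C]{BG}, where it is run in the
opposite direction for scalar integrals. What is new here, as far as we know, is
the linear relation \eqref{eq:relation}, which makes the integrand vanish
\emph{before} the loop momenta are integrated. As a result, the proof needs no Wick
contractions, graph polynomials or Pfaffians, no bookkeeping of signs, and no
reduction to 1PI graphs or to even loop number. It also gives a stronger statement:
the two factors in \eqref{eq:main} may be evaluated at different values of the
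Schwinger parameters.

\subsection[The definition of the form alpha]{The definition of $\alpha_\Gamma$}

Let $\Gamma$ be a finite graph, possibly with multiple edges and self-loops. It has
directed edges $e=1,\dots,m$ and vertices $v_1,\dots,v_n,v_\star$. Each edge carries
a Schwinger parameter $a_e>0$. The vertex $v_j$ sits at $x_j\in\R$, and $v_\star$ is
pinned at $0$. With $z_e$ the position of the head of $e$ minus the position of its
tail, the form of \cite{GKW,BG} is
\begin{equation}\label{eq:alpha}
  \alpha_\Gamma:=\int_{x\in\R^n}\ \bigwedge_{e=1}^m \ee^{-s_e^2}\,\dd s_e,
  \qquad s_e:=\frac{z_e}{\sqrt{a_e}} .
\end{equation}
Here $\dd$ acts on both $x$ and $a$. The integral means that we write the integrand as
\[
  \gamma\wedge\dd x_1\wedge\dots\wedge\dd x_n+(\text{terms with fewer than $n$ factors }\dd x_j)
\]
and integrate the coefficients of $\gamma$ over $\R^n$. The outcome is a form in the
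$a_e$ alone.

After fixing notation in section~\ref{sec:setup}, we Fourier transform the integrand
in section~\ref{sec:integrand}, remove the positions in section~\ref{sec:integration},
and prove \eqref{eq:main} in section~\ref{sec:wedge}. The examples are only
illustrations. Appendix~\ref{sec:app}, which the proof does not use, recovers the
explicit formulas of \cite{BG,BH} and the polynomial version of \eqref{eq:main} stated
in \cite{BG}.

\section{Setup}\label{sec:setup}

Write $z=\I x$, where the $m\times n$ matrix $\I$ is the reduced incidence matrix, and
let $\D:=\operatorname{diag}(a_1,\dots,a_m)$. If $\Gamma$ is disconnected, translating
a component that does not contain $v_\star$ leaves $z$ unchanged. Then $\I$ has rank
less than $n$, no term of the integrand contains all $\dd x_j$, and $\alpha_\Gamma=0$.
From now on $\Gamma$ is connected. Its loop number is $L:=m-n$, and $L\geq 1$ unless
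$\Gamma$ is a tree.

We call a vector $k\in\R^m$ of edge momenta \emph{conserved} if $\I^Tk=0$. Fix a
spanning tree $T_0$, and let $p\in\R^L$ consist of the entries of $k$ on the edges
outside $T_0$. The rows of $\I$ that belong to $T_0$ form a matrix of determinant
$\pm1$, so
\begin{equation}\label{eq:coordinates}
  k\longmapsto(q,p),\qquad q:=\I^Tk\in\R^n,
\end{equation}
is a linear change of coordinates with Jacobian $\pm1$. In particular, the conserved
momenta are parametrized by the loop momenta $p$. We write them as $k=Cp$, with an
$m\times L$ matrix $C$ that satisfies $\I^TC=0$.

\begin{example}[Dunce's cap]\label{ex:setup}
As in \cite{BG}, take the edges $v_2\to v_1$, $v_\star\to v_1$ and twice
$v_\star\to v_2$, in this order. For $T_0=\{1,3\}$,
\[
  z=(x_1-x_2,\ x_1,\ x_2,\ x_2),\qquad Cp=(-p_1,\ p_1,\ -p_1-p_2,\ p_2).
\]
\end{example}

\section{Integrand in terms of momenta}\label{sec:integrand}

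For $k\in\R^m$, define the 1-forms
\begin{equation}\label{eq:eta}
  \eta_e(k):=(\I\,\dd x)_e+\tfrac{\ii}{2}\,k_e\,\dd a_e .
\end{equation}
Momenta are parameters throughout. An integral over them acts on the coefficients of a
form, and its measure takes no part in wedge products.

\begin{lemma}\label{lem:propagator}
For every edge $e$,
\[
  \ee^{-s_e^2}\,\dd s_e=\frac1{\sqrt\pi}\int_\R\dd k_e\;\ee^{-a_ek_e^2+2\ii k_ez_e}\;\eta_e(k).
\]
\end{lemma}

\begin{proof}
Drop the index $e$. The left side is
$a^{-1/2}\ee^{-z^2/a}\big(\dd z-\frac{z}{2a}\,\dd a\big)$. The coefficients of $\dd z$
on the two sides agree by the Gaussian integral
\[
  \frac1{\sqrt\pi}\int_\R\dd k\;\ee^{-ak^2+2\ii kz}=a^{-1/2}\,\ee^{-z^2/a}.
\]
Applying $\frac14\partial_z$ to this equation shows that the coefficients of $\dd a$
agree as well.
\end{proof}

Define $\beta(k)$ to be the part of the product of the $\eta_e$ that survives the
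position integral:
\begin{equation}\label{eq:beta}
  \eta_1(k)\wedge\dots\wedge\eta_m(k)
  =\beta(k)\wedge\dd x_1\wedge\dots\wedge\dd x_n+(\text{terms with fewer }\dd x_j).
\end{equation}
It is an $L$-form in the $\dd a_e$. Its coefficients are homogeneous polynomials of
degree $L$ in $k$, and they depend on neither $x$ nor $a$.

\section{Integration}\label{sec:integration}

The positions now occur only in plane waves, so integrating over them just imposes
momentum conservation.

\begin{lemma}\label{lem:momentum}
With the positive definite matrix $\Lambda:=C^T\D C$,
\begin{equation}\label{eq:momentum}
  \alpha_\Gamma=\pi^{\frac{n-L}{2}}\int_{\R^L}\dd^Lp\;\ee^{-p^T\Lambda p}\;\beta(Cp).
\end{equation}
\end{lemma}

\begin{proof}
Insert Lemma~\ref{lem:propagator} into \eqref{eq:alpha} and note that
$\sum_ek_ez_e=x\cdot\I^Tk$. In the coordinates \eqref{eq:coordinates}, this gives
\[
  \alpha_\Gamma=\pi^{-\frac m2}\int_{\R^n}\dd^nx\int_{\R^n}\dd^nq\;\ee^{2\ii x\cdot q}\,g(q),
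  \qquad g(q):=\int_{\R^L}\dd^Lp\;\ee^{-k^T\D k}\,\beta(k).
\]
The coefficients of $g$ are polynomials times a decaying Gaussian, so Fourier inversion
applies and yields $\alpha_\Gamma=\pi^{n-\frac m2}g(0)$. At $q=0$ we have $k=Cp$.
\end{proof}

\begin{example}[Dunce's cap]\label{ex:alpha}
For $k=Cp$ as in Example~\ref{ex:setup}, we find
$\eta_2-\eta_1-\eta_3=\frac\ii2\xi_1$ and $\eta_4-\eta_3=\frac\ii2\xi_2$, where
\[
  \xi_1(p)=p_1(\dd a_1+\dd a_2)+(p_1+p_2)\,\dd a_3,\qquad
  \xi_2(p)=(p_1+p_2)\,\dd a_3+p_2\,\dd a_4 .
\]
Therefore $\beta(Cp)=\frac14\,\xi_1\wedge\xi_2$. The exponent is
$p^T\Lambda p=(a_1+a_2)p_1^2+a_3(p_1+p_2)^2+a_4p_2^2$, and \eqref{eq:momentum} evaluates to
\[
  \alpha_\Gamma=\pi\,
  \frac{(\dd a_1+\dd a_2)\wedge(a_4\,\dd a_3-a_3\,\dd a_4)+(a_1+a_2)\,\dd a_3\wedge\dd a_4}
       {8\,\big((a_1+a_2)(a_3+a_4)+a_3a_4\big)^{3/2}},
\]
in agreement with the position-space computation in \cite{BG}.
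\end{example}

\section{Wedge product}\label{sec:wedge}

By Lemma~\ref{lem:momentum}, $\alpha_\Gamma$ is a superposition of the forms $\beta(k)$
with $k$ conserved. Any two of these multiply to zero.

\begin{lemma}\label{lem:pointwise}
If $L\geq1$ and $k,l\in\R^m$ are conserved, then $\beta(k)\wedge\beta(l)=0$.
\end{lemma}

\begin{proof}
Since $\beta(0)=0$, we may assume $k\neq0$. Take a second set of positions $y\in\R^n$,
and let $\eta'_e(l):=(\I\,\dd y)_e+\frac\ii2 l_e\,\dd a_e$. Conservation means that
$l^T\I\,\dd x=0$ and $k^T\I\,\dd y=0$, and hence
\begin{equation}\label{eq:relation}
  \sum_e l_e\,\eta_e(k)\;=\;\frac\ii2\sum_e k_el_e\,\dd a_e\;=\;\sum_e k_e\,\eta'_e(l).
\end{equation}
This is a non-trivial linear relation among the $2m$ forms $\eta_e(k)$, $\eta'_e(l)$, so
their wedge product is zero. By \eqref{eq:beta}, the coefficient of
$\dd x_1\wedge\dots\wedge\dd x_n\wedge\dd y_1\wedge\dots\wedge\dd y_n$ in that product is
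$\pm\beta(k)\wedge\beta(l)$.
\end{proof}

\begin{theorem}\label{thm:main}
If $\Gamma$ is not a tree, then $\alpha_\Gamma\wedge\alpha_\Gamma=0$.
\end{theorem}

\begin{proof}
Disconnected graphs were dealt with in section~\ref{sec:setup}. Otherwise $L\geq1$, and
Lemma~\ref{lem:momentum} gives
\[
  \alpha_\Gamma\wedge\alpha_\Gamma
  =\pi^{n-L}\int_{\R^L}\dd^Lp\int_{\R^L}\dd^Lp'\;
  \ee^{-p^T\Lambda p-p'^T\Lambda p'}\;\beta(Cp)\wedge\beta(Cp').
\]
The integrand is zero by Lemma~\ref{lem:pointwise}.
\end{proof}

\begin{example}[Dunce's cap]
In Example~\ref{ex:alpha}, the relation \eqref{eq:relation} says that
\[
  p_1'\,\xi_1(p)+p_2'\,\xi_2(p)
  =p_1p_1'(\dd a_1+\dd a_2)+(p_1+p_2)(p_1'+p_2')\,\dd a_3+p_2p_2'\,\dd a_4
\]
is symmetric under $p\leftrightarrow p'$. For non-zero $p$ and $p'$, this 1-form is a
common factor of $\xi_1(p)\wedge\xi_2(p)$ and $\xi_1(p')\wedge\xi_2(p')$.
\end{example}

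The Gaussian weights played no role in the last proof, and they are the only place where
the values $a_e$ enter. Regard the value $\alpha_\Gamma(a)$ at a point $a$ as an element
of the exterior algebra on $\dd a_1,\dots,\dd a_m$. The same argument then shows that,
for every $\Gamma$ other than a tree,
\[
  \alpha_\Gamma(a)\wedge\alpha_\Gamma(b)=0\qquad\text{for all }a,b\in\R_{>0}^m .
\]

\appendix

\section{Dodgson polynomials and the Pfaffian form}\label{sec:app}

The known closed formulas for $\alpha_\Gamma$ come from carrying out the integral
\eqref{eq:momentum}. For odd $L$ its integrand is odd in $p$, so $\alpha_\Gamma=0$. Let
$L\geq2$ be even.

For a set $S$ of edges, let $\bar S$ be its complement, $\|S\|$ the sum of its labels,
and $\dd a_S$ the wedge product of the $\dd a_e$, $e\in S$, in increasing order. Let
$\I[S]$ and $C[S]$ be the submatrices with rows in $S$. Put
\[
  \M:=\begin{pmatrix}\D&\I\\-\I^T&0\end{pmatrix},\qquad \psi:=\det\M .
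\]
By the matrix-tree theorem (see \cite{BW}), both $\psi$ and $\det\Lambda$ are equal to
the Symanzik polynomial $\sum_T\prod_{e\notin T}a_e$, where $T$ runs over spanning trees.
The Dodgson polynomial $\psi^{e,f}$ is the determinant of $\M$ with row $e$ and column
$f$ deleted. For $|S|=L$, let $h(S)$ be the sum, over all partitions of $S$ into pairs
$\{e,f\}$, of the product of the corresponding $\psi^{e,f}$. For a set $E$ of $2L$ edges,
put
\[
  Q_E:=\sum_{\substack{E=S\sqcup S'\\ |S|=|S'|=L}}
  \sgn(S,S')\,\det\big(\psi^{e,f}\big)_{e\in S,\,f\in S'}\;h(S)\,h(S'),
\]
where the sign is defined by $\dd a_S\wedge\dd a_{S'}=\sgn(S,S')\,\dd a_E$. Up to a
positive constant, this is the polynomial $Q_E$ of \cite{BG}.

\begin{proposition}\label{prop:explicit}
For a connected graph with even $L\geq2$,
\begin{align}
  \alpha_\Gamma&=\frac{\pi^{n/2}}{8^{L/2}\,\psi^{(L+1)/2}}
     \sum_{T}\det\I[T]\;h(\bar T)\;\dd a_{\bar T},\label{eq:dodgson}\\
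  \alpha_\Gamma&=\pm\frac{\pi^{n/2}}{8^{L/2}}\,
     \frac{\Pf(\dd\Lambda\,\Lambda^{-1}\,\dd\Lambda)}{\sqrt{\det\Lambda}},\label{eq:pfaffian}
\end{align}
and $Q_E=0$ for every set $E$ of $2L$ edges.
\end{proposition}

Up to conventions for the overall sign and normalization, these three statements are
\cite[Theorem~1]{BG}, \cite[Theorem~1]{BH} and \cite[Theorem~2]{BG}. That a Gaussian
average of a product of 1-forms is a Pfaffian is familiar from the Mathai--Quillen
formalism \cite{MQ}.

\begin{proof}
Let $\langle\cdot\rangle$ be the normalized average with weight $\ee^{-p^T\Lambda p}$,
whose covariance is $\frac12\Lambda^{-1}$, and let $k=Cp$. Then \eqref{eq:momentum} reads
$\alpha_\Gamma=\pi^{n/2}\psi^{-1/2}\langle\beta(k)\rangle$.

The system $\D k+\I x=u$, $\I^Tk=0$ forces $k=C\Lambda^{-1}C^Tu$, as one sees by
multiplying the first equation by $C^T$. So the symmetric matrix $C\Lambda^{-1}C^T$ is
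the upper left block of $\M^{-1}$, and Cramer's rule gives
\begin{equation}\label{eq:cov}
  2\langle k_ek_f\rangle=(C\Lambda^{-1}C^T)_{ef}=(-1)^{e+f}\,\psi^{e,f}/\psi .
\end{equation}
Wick's theorem \cite{Isserlis} states that the average of a product of centred Gaussian
variables is the sum, over all pairings, of the products of their covariances. Thus
\begin{equation}\label{eq:wick}
  \Big\langle\prod_{e\in S}k_e\Big\rangle=(-1)^{\|S\|}\,(2\psi)^{-L/2}\,h(S)
  \qquad\text{for }|S|=L.
\end{equation}

Expand \eqref{eq:beta} according to the set $S$ of edges that contribute $\dd a_e$:
\[
  \beta(k)=\Big(\frac\ii2\Big)^L\sum_{|S|=L}(-1)^{\|S\|-L(L+1)/2}\,\det\I[\bar S]\;
  \Big(\prod_{e\in S}k_e\Big)\,\dd a_S .
\]
The determinant vanishes unless $\bar S$ is a spanning tree, and
$\ii^L(-1)^{L(L+1)/2}=1$ for even $L$. Together with \eqref{eq:wick}, this proves
\eqref{eq:dodgson}.

Next, in \eqref{eq:beta} replace the factor of the $j$-th edge outside $T_0$ by
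\[
  \sum_eC_{ej}\,\eta_e(k)=\tfrac\ii2\,\xi_j,\qquad
  \xi_j:=\sum_eC_{ej}\,k_e\,\dd a_e=(\dd\Lambda\,p)_j .
\]
This adds only multiples of the factors belonging to $T_0$, so the product is unchanged.
The $n$ factors of $T_0$ must now supply all the $\dd x$'s, and they do so with
coefficient $\det\I[T_0]=\pm1$. Hence
\begin{equation}\label{eq:xi}
  \beta(k)=\pm2^{-L}\,\xi_1\wedge\dots\wedge\xi_L
  =\pm2^{-L}\sum_{|S|=L}\det C[S]\,\Big(\prod_{e\in S}k_e\Big)\,\dd a_S .
\end{equation}
As the $\xi_j$ anticommute, Wick's theorem expresses
$\langle\xi_1\wedge\dots\wedge\xi_L\rangle$ as the Pfaffian of the matrix
$\langle\xi_j\wedge\xi_{j'}\rangle=\frac12(\dd\Lambda\,\Lambda^{-1}\dd\Lambda)_{jj'}$.
This proves \eqref{eq:pfaffian}.

Finally, \eqref{eq:wick} and \eqref{eq:xi} give
\[
  \alpha_\Gamma=\pm\frac{\pi^{n/2}}{8^{L/2}\,\psi^{(L+1)/2}}
  \sum_{|S|=L}(-1)^{\|S\|}\det C[S]\;h(S)\,\dd a_S,
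\]
while \eqref{eq:cov} gives
\[
  \det\big(\psi^{e,f}\big)_{e\in S,\,f\in S'}
  =(-1)^{\|S\|+\|S'\|}\,\psi^{L-1}\det C[S]\,\det C[S'] .
\]
So the coefficient of $\dd a_E$ in $\alpha_\Gamma\wedge\alpha_\Gamma$ is
$\pi^n8^{-L}\psi^{-2L}Q_E$. By Theorem~\ref{thm:main}, the polynomial $Q_E$ vanishes for
all positive $a_e$, and therefore identically.
\end{proof}

\end{document}
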